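\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Lra}{\Leftrightarrow}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfS}{\mathsf S}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Cut}{\mathrm{Cut}}

\title[A short proof of the near-critical Ornstein--Zernike formula]
{A short proof of the near-critical Ornstein--Zernike formula
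for the planar random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Alimonte and Manolescu determined the two-point function of the planar
random-cluster model with $1\le q<4$, up to constants that are uniform in
$p<p_c$. We give a short proof of their formula which uses no renewal structure.

There are two ingredients. Cutting a cluster along a single box shows that long
clusters are thin. Planarity shows that the probability of connecting the two
sides of a strip is exactly log-concave in the height of the endpoint. Together
they imply that the variance of this height nearly doubles when the width of the
strip does, and the formula follows. The proof also covers $q=4$, and bounds the
curvature of the Wulff shape from above and below, uniformly in $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Away from criticality, correlations in a planar lattice model are expected to
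decay like an exponential divided by the square root of the distance. This
prediction goes back to Ornstein and Zernike~\cite{OZ}. It was proved throughout
the subcritical phase for Bernoulli percolation in~\cite{CCC,CI}, for the Ising
model in~\cite{CIV03}, and for the random-cluster model in~\cite{CIV08}. These
works split a long connection into irreducible pieces and apply a local limit
theorem to their sum. Their constants depend on the distance to the critical
point.

For the planar random-cluster model, D'Alimonte and Manolescu~\cite{DM} removed
this dependence and found how the subcritical decay crosses over to the critical
one. (See~\cite{LS} for the crossover in high dimension.) They explore the
cluster slice by slice, control the number of its active branches, and couple
the exploration to a killed Markov renewal process with a mass gap. Renewal
theory and a local limit theorem then give the formula.

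Since that formula holds up to constants, one may hope to do without an exact
decomposition into independent pieces. We show that this is possible. The only
results we import are the near-critical estimates of~\cite{DCM}, on
which~\cite{DM} also rests, and a general correlation inequality of van den Berg,
H\"aggstr\"om and Kahn~\cite{BHK}. No result of~\cite{DM} or of earlier
Ornstein--Zernike theory is used.

\subsection{Definition of the model}

Let $q\in[1,4]$ and $p\in(0,1)$. On a finite subgraph $G$ of $\Z^2$, the free
random-cluster measure is
\[
 \phi_G[\omega]\ \propto\ \Big(\frac p{1-p}\Big)^{o(\omega)}q^{k(\omega)},
 \qquad \omega\in\{0,1\}^{E(G)},
\]
where $o(\omega)$ counts the open edges and $k(\omega)$ the clusters. For
infinite $G$, it is the limit of the free measures on finite subgraphs. We write
$\phi=\phi_p$ when $G=\Z^2$, and refer to~\cite{Gri} for background. The critical
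point is $p_c=\sqrt q/(1+\sqrt q)$ by~\cite{BD}. For $p<p_c$ the infinite-volume
measure is unique and all clusters are finite.

Write $|x|$ for the Euclidean norm and $\lfloor x\rfloor$ for a vertex nearest
to $x\in\R^2$. For $p<p_c$, the limit
\[
 \tau(x)=-\lim_{n\to\infty}\tfrac1n\log\phi_p\big[0\lra\lfloor nx\rfloor\big]
\]
exists and is a norm on $\R^2$. The \emph{correlation length} in the direction
$\vec v\in\mathbb S^1$ is $\xi_p(\vec v)=1/\tau(\vec v)$, and the \emph{Wulff
shape} is
\[
 \calW=\{w\in\R^2:\ \langle w,x\rangle\le\tau(x)\text{ for all }x\in\R^2\}.
\]
Let $\La_R(x)$ be the subgraph spanned by the vertices of $x+[-R,R]^2$, let
$\La_R=\La_R(0)$, and set $\pi_1(R)=\phi_{p_c}[0\lra\partial\La_R]$.

\subsection{Results}

Fix $q\in[1,4]$ and $\eps>0$. As in~\cite{DM}, uniformity in $p<p_c$ means
uniformity in $p\in[\eps,p_c)$. The constants $c,C$, and those implicit in
$\les$, $\asymp$ and $O(\cdot)$, depend only on $q$ and $\eps$.

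\begin{Th}\label{thm:main}
Uniformly in $p<p_c$, $\vec v\in\mathbb S^1$ and $n\ge\xi_p(\vec v)$,
\[
 \phi_p\big[0\lra\lfloor n\vec v\rfloor\big]\asymp
 \pi_1(\xi_p(\vec v))^2\,\sqrt{\frac{\xi_p(\vec v)}{n}}\;\e^{-n/\xi_p(\vec v)}.
\]
\end{Th}

For $q<4$ this is~\cite[Theorem~1.1]{DM}. Along the way we obtain a uniform
version of the positivity of curvature proved for fixed $p$ in~\cite{CIV08}.

\begin{Th}\label{thm:curv}
The boundary of $\calW$ is a $C^2$ curve. Its curvature is comparable to
$\xi_p((1,0))$ at every point, uniformly in $p<p_c$.
\end{Th}

\begin{Rem}
The value $q=4$ is excluded in~\cite{DM}, where crossing estimates up to an
unfavourable boundary are needed. We use no such estimate. On the other hand, we
do not recover the renewal structure or the invariance principle of~\cite{DM}.
\end{Rem}

\subsection{Overview of the proof}

We work at the scale of the correlation length. In Section~\ref{sec:thin} we show
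that a long cluster is exponentially unlikely to meet a transversal line at two
distant places. A box around one of these places either can be removed without
harm or cuts the cluster, and both cases are easy to bound. It follows that the
two-point function, tilted and summed over a line, is comparable to a pure
exponential.

It remains to see that this sum is spread over $\sqrt n$ terms. In
Section~\ref{sec:strip} we replace the plane by a strip of width $n$. A
four-point inequality shows that the height $H_n$ at which the connection ends
has a log-concave law. Its largest atom is then determined by its variance, so
no local limit theorem is needed. The same inequality, in a strip divided by a
wall with a window, shows that $H_{2n}$ is close to the sum of two independent
copies of $H_n$. In Section~\ref{sec:local} we deduce that the variance grows
linearly, at a rate given by the curvature of $\partial\calW$. This curvature
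varies by a bounded factor along $\partial\calW$ and has integral $2\pi$, which
determines its order.

Several ideas come from elsewhere. Tilting by a point of $\partial\calW$ is
standard, see~\cite{CI,CIV08}. Factorising at a pivotal box and gluing back with
FKG appears in~\cite[Section~3.1]{DM}, and Lemma~\ref{lem:cut} plays the role of
the tree-graph bounds of~\cite{AN}. The four-point inequality is of
Karlin--McGregor type~\cite{KM}. For boundary correlations of the planar Ising
model, much more is known~\cite{Lis}. We have not found the random-cluster
version in the literature, although it follows quickly from~\cite{BHK}.
Controlling a variance by doubling is classical for weakly dependent
sequences~\cite{Ibr}.

\section{Background on the random-cluster model}

\subsection{Standard properties}

We use freely the FKG inequality, the domain Markov property, and the fact that
the conditional law of a set of edges increases with $p$ and with the states of
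the other edges~\cite[Chapters~3 and~4]{Gri}. In particular, for increasing $A$,
\begin{equation}\label{eq:mon}\tag{MON}
 \phi_{G'}[A]\le\phi_G[A]\qquad\text{if }G'\subset G .
\end{equation}
There is a well-known converse for clusters that stay inside $G'$.

\begin{Lemma}\label{lem:avoid}
Let $G'\subset G$, and let $\sfC$ be the union of the clusters that meet a given
finite set of vertices of $G'$. Let $C$ be a finite subgraph such that every edge
of $G$ touching $C$ lies in $G'$. Then
$\phi_G[\sfC=C]\le\phi_{G'}[\sfC=C]$.
\end{Lemma}

\begin{proof}
The event $\sfC=C$ requires all edges with exactly one endpoint in $C$ to be
closed. This requirement is decreasing, so it is more likely under $\phi_{G'}$.
Given that it holds, the edges with both endpoints in $C$ have the same law under
the two measures, and they decide whether $\sfC=C$.
\end{proof}

\begin{Th}[{\cite[Theorem~2.1]{BHK}}]\label{thm:BHK}
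Consider a random-cluster measure with $q\ge1$ on a finite graph, conditioned on
two vertices $a$ and $b$ not being connected. Any two functions of their clusters
$(\sfC_a,\sfC_b)$ that are increasing in $\sfC_a$ and decreasing in $\sfC_b$ have
non-negative covariance.
\end{Th}

\subsection{Near-critical theory}

From now on $p\in[\eps,p_c)$. Let $L=L(p)\ge1$ be the characteristic length
of~\cite{DCM}: the first $R$ at which the probability of crossing $\La_R$ leaves
$[\delta,1-\delta]$, for a small fixed $\delta>0$. We need only the following
facts about it.

\begin{Th}\label{thm:input}
There exists $c>0$ such that, uniformly in $p<p_c$:
\begin{itemize}
\item[(a)] for $1\le R\le L$, with $\phi_{\La_{2R}}$-probability at least $c$,
an open circuit surrounds $\La_R$;
\item[(b)] for all $R\ge1$, given any states of the edges inside $\La_R$ and
outside $\La_{2R}$, the probability that $\La_R\not\lra\partial\La_{2R}$ is at
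least $c$;
\item[(c)] $-\lim_n\frac1n\log\phi[0\lra\partial\La_n]\asymp1/L$;
\item[(d)] $\phi[0\lra\partial\La_R]\asymp\pi_1(R)$ for $R\le L$, and
$\pi_1(R)\asymp\pi_1(2R)$ for all $R$.
\end{itemize}
\end{Th}

Items (a), (c) and the first half of (d) come from Theorems~2.1, 1.3 and~1.4
of~\cite{DCM}, respectively (from~\cite{Kes} when $q=1$). Item (b) and the second
half of (d) follow from the critical crossing estimates of~\cite{DST} and
monotonicity in $p$. By monotonicity, (b) also holds under $\phi_G$ for every
$G\subset\Z^2$.

Two circuits as in (a), centred at neighbouring points of $2R\Z^2$, intersect. By
FKG, a route of $k$ steps on $2R\Z^2$ is therefore followed within distance $2R$
by an open path with probability at least $c^{k+1}$. This holds in any graph that
contains the boxes used. We call this a \emph{chain of circuits}. Chains with
$R=L$ give the upper bound, and (c) the lower bound, in
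\begin{equation}\label{eq:tau}
 c_0|x|/L\le\tau(x)\le C_0|x|/L .
\end{equation}
We take $C_0\ge1$. In particular $\xi_p(\vec v)\asymp L$.

The next lemma is the easy case of the mixing property
of~\cite[Proposition~2.9]{DCM}.

\begin{Lemma}[Mixing]\label{lem:mix}
Let $G\subset\Z^2$ and $R\ge1$. Let $A$ and $A'$ be increasing events, where $A$
depends only on the edges of $\La_R(x)$, and $A'$ does not depend on those of
$\La_{2R}(x)$. Then
\[
 \phi_G[A\cap A']\les\phi_{G\cap\La_{2R}(x)}[A]\;\phi_G[A'] .
\]
\end{Lemma}

\begin{proof}
Let $\sfC$ be the union of the clusters meeting $\La_R(x)$. By (b),
\[
 c\,\phi_G[A\cap A']\le\sum_C\phi_G[\sfC=C]\,\phi_G[A'\,|\,\sfC=C],
\]
where $C$ ranges over the values of $\sfC$ that realise $A$ and do not reach
$\partial\La_{2R}(x)$. Bound the first factor by Lemma~\ref{lem:avoid}. Given
$\sfC=C$, the edges not touching $C$ follow a free measure, so the second factor
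is at most $\phi_G[A']$ by~\eqref{eq:mon}.
\end{proof}

\section{Long clusters are thin}\label{sec:thin}

Let $M\ge1000$ be an even integer, to be fixed in Section~\ref{sec:line} in terms
of $q$ and $\eps$. Constants may depend on $M$, \emph{except those carrying a
numerical index}. Set $\ell=ML$ and $B_x=\La_\ell(x)$. For a family $X$ of at
most four vertices, repetitions allowed, define
\[
 g(X)=\phi[\text{some cluster meets }B_x\text{ for every }x\in X].
\]
We write $g(X,z)$ when the vertex $z$ is added to $X$. The main estimate of this
section is the following.

\begin{Prop}\label{prop:thin}
There exists $c_1\in(0,c_0]$ such that, for all vertices $x,y,z,z'$,
\begin{align}
 g(y,z,z')&\les\e^{-c_1|z-z'|/L}\big(g(y,z)+g(y,z')\big),\label{eq:3pt}\\
 g(x,y,z,z')&\les\e^{-c_1|z-z'|/L}\big(g(x,y,z)+g(x,y,z')\notag\\
 &\hspace{3.4cm}+g(x,z)g(z',y)+g(x,z')g(z,y)\big).\label{eq:4pt}
\end{align}
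\end{Prop}

\subsection{Gluing}

Let $E_R(X)$ be the event that $X$ lies in one component of
$\omega\cup\bigcup_{x\in X}\La_R(x)$. It is increasing, and it does not depend on
the edges of these boxes.

\begin{Lemma}\label{lem:glue}
For $R\ge\ell$, we have $\phi[E_R(X)]\le\e^{C_1R/L}g(X)$.
\end{Lemma}

\begin{proof}
Let $N_x$ be the event that there are an open path from $B_x$ to
$\partial\La_{10R}(x)$, an open circuit around $\La_R(x)$ in $\La_{2R}(x)$, and
an open circuit around $\La_{5R}(x)$ in $\La_{6R}(x)$. These three lie in one
cluster $\sfC_x$. By chains of circuits, $\phi[N_x]\ge\e^{-C_1R/(4L)}$.

Suppose that $N_x$ and $N_y$ occur, and that $\La_R(x)$ and $\La_R(y)$ intersect
or are joined by an open path. If $y\notin\La_{3R}(x)$, this path crosses both
inner circuits. If $y\in\La_{3R}(x)$, the path of $N_y$ crosses the outer circuit
of $N_x$. In both cases $\sfC_x=\sfC_y$. So on $E_R(X)\cap\bigcap_{x\in X}N_x$
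one cluster meets all the $B_x$, and FKG concludes.
\end{proof}

By FKG and Lemma~\ref{lem:glue} with $R=\ell$,
\begin{equation}\label{eq:super}
 g(x,z)\,g(z,y)\les g(x,y,z)\le g(x,y).
\end{equation}
Hence $(c\,g(0,x))^k\le g(0,kx)$. By FKG, the right side is at most
$\phi[0\lra kx]$ times a factor that does not depend on $k$. Letting
$k\to\infty$ gives the first bound below. The second follows by covering
$\partial\La_R(z)$ with $O(R/L)$ boxes.
\begin{equation}\label{eq:decay}
 g(x,y)\les\e^{-\tau(y-x)}\le\e^{-c_0|y-x|/L},\qquad
 \phi[B_z\lra\partial\La_R(z)]\les\e^{-c_0R/(2L)} .
\end{equation}

\subsection{Cutting, and proof of Proposition~\ref{prop:thin}}

Let $\Cut_R(X,z)$ be the event that $E_\ell(X,z)$ occurs, but $E_\ell(X)$ fails
once all edges of $\La_{2R}(z)$ are closed in $\omega$.

\begin{Lemma}\label{lem:cut}
Let $X$ consist of two or three vertices, and let $R\ge\ell$. Set
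$\Sigma=\sum g(X_1,z)\,g(X_2,z)$, the sum being over the partitions of $X$ into
two non-empty families. Then
\begin{align}
 \phi[\Cut_R(X,z)]&\les\e^{C_2R/L}\,\Sigma,\label{eq:cut1}\\
 g(X,z)&\les\e^{-c_0R/(2L)}g(X)+\e^{C_2R/L}\,\Sigma.\label{eq:cut2}
\end{align}
\end{Lemma}

\begin{proof}
Take $C_2=8C_1$. If some $x\in X$ lies in $\La_{6R}(z)$, then $E_{3R}(x,z)$
always occurs, so $g(x,z)\ge\e^{-3C_1R/L}$. Both left-hand sides are
$\les g(X\setminus x,z)$, and we are done. We may thus assume that the boxes
$B_x$, $x\in X$, do not meet $\La_{4R}(z)$. Put $Q=\La_{2R}(z)$.

Open the boxes $B_x$ for $x\in X$, close $Q$, and let $K$ be the component of the
first point of $X$ in the resulting configuration. Let $X_1$ be the part of $X$
in $K$, and $X_2$ the rest. On $\Cut_R(X,z)$, the family $X_2$ is not empty, and
the component of each point of $X$ reaches $Q$. So the edges outside $Q$ that
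touch $K$ realise $E_{4R}(X_1,z)$, and the edges that do not touch $K$ realise
$E_{4R}(X_2,z)$.

Reveal $K$ and the edges outside $Q$ that touch it. Conditioning further on $Q$
being open only helps $E_{4R}(X_2,z)$. Since $K$ is attached to the rest of the
graph only through $Q$, the unrevealed edges then have the same law as if all
revealed edges were closed. The conditional probability that they realise
$E_{4R}(X_2,z)$ is therefore at most
\[
 \phi[E_{4R}(X_2,z)\,|\,Q\text{ open}]\les\phi[E_{4R}(X_2,z)],
\]
by Lemma~\ref{lem:mix}. Sum over $K$ and apply Lemma~\ref{lem:glue} twice to
get~\eqref{eq:cut1}.

Now suppose that one cluster meets $B_z$ and all the $B_x$, and that
$\Cut_R(X,z)$ fails. Then $B_z\lra\partial\La_R(z)$, and $E_\ell(X)$ occurs
without the edges of $Q$. By Lemmas~\ref{lem:mix} and~\ref{lem:glue}
and~\eqref{eq:decay}, this has probability $\les\e^{-c_0R/(2L)}g(X)$. This
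proves~\eqref{eq:cut2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $h=|z-z'|$ and $R=\ell+\lfloor\gamma h\rfloor$, where $\gamma>0$ is small and
does not depend on $M$. With $X=(y,z')$, we have
$\Sigma=g(y,z)g(z',z)\les\e^{-c_0h/L}g(y,z)$. If $C_2\gamma\le c_0/2$,
then~\eqref{eq:cut2} gives~\eqref{eq:3pt}. With $X=(x,y,z')$,
\[
 \Sigma=g(x,y,z)\,g(z,z')+g(x,z)\,g(y,z,z')+g(y,z)\,g(x,z,z').
\]
Bound the second factor of each term by~\eqref{eq:decay} or~\eqref{eq:3pt}, and
use~\eqref{eq:super} on the product $g(x,z)g(z,y)$. With a smaller $\gamma$ and a
smaller $c_1$, \eqref{eq:cut2} gives~\eqref{eq:4pt}.
\end{proof}

\subsection{Summing over a line}\label{sec:line}

Set $\Theta=2C_0$ and $\beta=\Theta+2$, and fix $M$ so that $c_1M/8\ge\beta$.
Call $\vec u\in\Z^2$ \emph{admissible} if $\ell/8\le|\vec u|\le\ell/4$, and let
$\vec u^\perp$ be its rotation by $\pi/2$.

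\begin{center}
\textbf{From here on $\vec u$ is admissible, $|\theta|\le\Theta$, and $(s,t)$
denotes the point $s\vec u+t\vec u^\perp$.\\
All estimates are uniform in $\vec u$ and $\theta$.}
\end{center}

In these coordinates $B_z$ contains all vertices within distance $4$ of $z$, and
none at distance $12$ or more. The exponential factors in~\eqref{eq:3pt}
and~\eqref{eq:4pt} are at most $\e^{-\beta\sqrt{s^2+t^2}}$ when $z-z'=(s,t)$.
Moreover,
\begin{equation}\label{eq:taucoarse}
 2|s|+\Theta|t|\le\beta\sqrt{s^2+t^2}\le\tau(s,t)\les\sqrt{s^2+t^2}.
\end{equation}
For $f:\Z\to\R$, define the tilted norms
\[
 \|f\|_1=\sum_j|f(j)|\,\e^{\theta j},\qquad
 \|f\|_\infty=\sup_j|f(j)|\,\e^{\theta j}.
\]
Shifting $f$ by $k$ multiplies them by at most $\e^{\Theta|k|}$. Finally, put
\[
 g_n(j)=g(0,(n,j))\qquad\text{and}\qquad
 \psi(\theta)=\max_{t\in\R}\big(\theta t-\tau(1,t)\big).
\]
By~\eqref{eq:taucoarse}, $-C\le\psi\le-2$, and the maximum is attained at a
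bounded $t$. So $\psi$ is convex and $C$-Lipschitz.

\begin{Prop}\label{prop:line}
For $n\ge12$, we have $\|g_n\|_1\asymp\e^{n\psi(\theta)}$. Moreover, with
$z_k=(n,k)$ and $y_j=(2n,j)$,
\begin{equation}\label{eq:width}
 T':=\sum_{j,k,k'}(1+|k-k'|)\,g(0,y_j,z_k,z_{k'})\,\e^{\theta j}\les\|g_{2n}\|_1 .
\end{equation}
\end{Prop}

\begin{proof}
Let $T=\sum_{j,k}g(0,y_j,z_k)\e^{\theta j}$, which is finite by~\eqref{eq:decay}.
A path from $B_0$ to $B_{y_j}$ meets some $B_{z_k}$, so $\|g_{2n}\|_1\le T$.
By~\eqref{eq:super}, $\|g_n\|_1^2\les T$. Summing~\eqref{eq:4pt} gives
\[
 T'\les T+\|g_n\|_1^2\les T .
\]
We now reverse the first two inequalities.

Let $N_j$ be the number of $k$ such that one cluster meets $B_0$, $B_{y_j}$ and
$B_{z_k}$. By Lemma~\ref{lem:glue}, $\sum_j\phi[N_j^2]\e^{\theta j}\les T'$. By
the Cauchy--Schwarz inequality,
\[
 T^2=\Big(\sum_j\phi[N_j]\e^{\theta j}\Big)^2
 \le\sum_j\phi[N_j>0]\e^{\theta j}\cdot\sum_j\phi[N_j^2]\e^{\theta j}
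 \les\|g_{2n}\|_1\,T .
\]
So $T\asymp\|g_{2n}\|_1$, and~\eqref{eq:width} follows.

Next, suppose that one cluster meets $B_0$, $B_{y_j}$ and $B_{z_k}$, and let
$R\ge\ell$. Either $\Cut_R((0,y_j),z_k)$ occurs, or an open path joins $B_0$ to
$B_{y_j}$ without the edges of $\La_{2R}(z_k)$. Such a path meets a box
$B_{z_{k'}}$ with $|k-k'|\ge R/\ell$. By~\eqref{eq:cut1} and
Lemma~\ref{lem:glue},
\[
 T\les\e^{C_2R/L}\|g_n\|_1^2+\tfrac\ell R\,T' .
\]
Since $T'\les T$, taking $R/\ell$ to be a large constant gives
$T\les\|g_n\|_1^2$.

We have shown that $\|g_{2n}\|_1\asymp\|g_n\|_1^2$. Iterating,
\[
 \log\|g_n\|_1=\lim_{k\to\infty}2^{-k}\log\|g_{2^kn}\|_1+O(1).
\]
It remains to see that $\frac1n\log\|g_n\|_1\to\psi(\theta)$. The lower bound
follows from the definition of $\tau$, by keeping one term of the sum. For the
upper bound, \eqref{eq:decay} gives
$g_n(j)\e^{\theta j}\les\min(\e^{n\psi(\theta)},\e^{-2|j|})$, whence
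$\|g_n\|_1\les n\,\e^{n\psi(\theta)}$.
\end{proof}

\section{Connections across a strip}\label{sec:strip}

For integers $a<b$, let $\sfS_{a,b}$ be the graph formed by the faces of $\Z^2$
whose centres $(s,t)$ satisfy $a+\frac14<s<b-\frac14$. The boundary of the
half-plane $\sfS_{0,\infty}$ is a staircase path, invariant under translation by
$(0,1)$. Let $I_0$ be one period of this path, starting at a vertex nearest to
$(\frac14,-\frac12)$. For $x$ with integer coordinates, set $I_x=x+I_0$ and
$J_x=x-I_0$. Both arcs lie in $\La_{\ell/2}(x)$. The arcs $I_{(a,j)}$ tile the
left side of $\sfS_{a,b}$, and the arcs $J_{(b,j)}$ tile its right side.

For two arcs $I$ and $J$, write $I\Lra J$ for the increasing event that all their
edges are open and $I\lra J$. Define
\[
 \rho=\phi_{\sfS_{0,\infty}\cap B_0}[I_0\text{ open}],\qquad
 Z_G(x,y)=\rho^{-2}\phi_G[I_x\Lra J_y],\qquad
 Z_n(j)=Z_{\sfS_{0,n}}(0,(n,j)).
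\]
Forcing the arcs to be open lets us connect to them using only crossing estimates
in the bulk. The cost $\rho$ of doing so will cancel.

Let $H_n$ and $H_n'$ be independent random integers with
\[
 \PP[H_n=j]=Z_n(j)\,\e^{\theta j}/\|Z_n\|_1 .
\]
This section proves the following, one item in each subsection.

\begin{Prop}\label{prop:strip}
There exists a constant $n_*\ge50$ such that, for all $n\ge n_*$:
\begin{itemize}
\item[(i)] $Z_n(j)^2\ge Z_n(j-1)Z_n(j+1)$ for all $j$;
\item[(ii)] $Z_n(j)\les g_n(j)$ for all $j$, and $\|g_n\|\les\|Z_n\|$ for each of
the two norms;
\item[(iii)] for all integers $r\ge50$ and all $t\in\R$,
\[
 \PP[H_n+H_n'\le t-4r]-\tfrac Cr\le\PP[H_{2n}\le t]
 \le\PP[H_n+H_n'\le t+4r]+\tfrac Cr .
\]
\end{itemize}
\end{Prop}

\subsection{A four-point inequality}

\begin{Lemma}\label{lem:TP}
Let $G$ be the part of $\Z^2$ enclosed by a simple closed path $\partial G$. Let
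$I,I',J',J$ be edge-disjoint arcs of $\partial G$, in this cyclic order. Then
\[
 \phi_G[I\Lra J]\;\phi_G[I'\Lra J']\ \ge\ \phi_G[I\Lra J']\;\phi_G[I'\Lra J].
\]
\end{Lemma}

\begin{proof}
The dual configuration $\eta$ has weight proportional to
$\lambda^{o(\eta)}q^{k(\eta)}$, where $\lambda=q(1-p)/p$. Split the exterior
vertex of the dual graph into two vertices, called $+$ and $-$. Given a labelling
$\sigma$ of the edges of $\partial G$ by $\{-,0,+\}$, attach the dual of each such
edge to the vertex named by its label, and delete it if the label is $0$. Let
$\calZ(\sigma)>0$ be the total weight of the configurations on this graph in which
$+$ and $-$ are not connected.

Let $\sigma_{IJ}$ equal $0$ on $I\cup J$, $+$ on the complementary arc containing
$I'$ and $J'$, and $-$ on the other complementary arc. By planar duality,
$\phi_G[I\Lra J]$ is $\calZ(\sigma_{IJ})$ times a constant that depends only on
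$G$, $p$ and $q$. Define $\sigma_{IJ'}$, $\sigma_{I'J}$ and $\sigma_{I'J'}$ in the
same way, always with $+$ on the side of the gap between $I'$ and $J'$. Then
\[
 \sigma_{IJ'}\vee\sigma_{I'J}=\sigma_{IJ},\qquad
 \sigma_{IJ'}\wedge\sigma_{I'J}=\sigma_{I'J'} .
\]
So it suffices to show that $\log\calZ$ is supermodular. By telescoping, it is
enough to let two labels vary, each between two consecutive values. Showing only
these two labels, we must prove
\begin{equation}\label{eq:square}
 ss'\big(\calZ(s,s')\calZ(0,0)-\calZ(s,0)\calZ(0,s')\big)\ge0
 \qquad\text{for }s,s'\in\{+,-\}.
\end{equation}

Let $\nu$ be the probability measure with partition function $\calZ(0,0)$. Let
$x$ and $x'$ be the inner endpoints of the two deleted dual edges. Opening an edge
from $x$ to $s$ multiplies the weight by $\lambda f$, where
\[
 f=1\ \text{ if }x\lra s,\qquad f=0\ \text{ if }x\lra-s,\qquad
 f=1/q\ \text{ otherwise.}
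\]
Define $f'$ likewise from $x'$ and $s'$. Opening both edges multiplies the weight
by $\lambda^2h$. Here $h=ff'$, unless $x$ and $x'$ lie in one cluster that
contains neither $+$ nor $-$, in which case $h=q^{-1}\mathbf 1_{s=s'}$. In all
cases $ss'(h-ff')\ge0$. Now
\[
 \frac{\calZ(s,0)}{\calZ(0,0)}=\nu[1+\lambda f],\quad
 \frac{\calZ(0,s')}{\calZ(0,0)}=\nu[1+\lambda f'],\quad
 \frac{\calZ(s,s')}{\calZ(0,0)}=\nu[1+\lambda f+\lambda f'+\lambda^2h].
\]
The left side of~\eqref{eq:square} is thus at least
$\lambda^2\calZ(0,0)^2\operatorname{Cov}_\nu(sf,s'f')$. Both $sf$ and $s'f'$ are
increasing in the cluster of $+$ and decreasing in the cluster of $-$. The
covariance is non-negative by Theorem~\ref{thm:BHK}.
\end{proof}

The lemma extends to the infinite domains used below: keep only the faces with
$|t|\le N$, and let $N\to\infty$. Applied in $\sfS_{0,n}$ to the arcs $I_{(0,0)}$,
$I_{(0,1)}$, $J_{(n,j+1)}$ and $J_{(n,j)}$, it gives
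Proposition~\ref{prop:strip}(i).

\subsection{Comparison with the full plane}

Whenever we use $Z_G(x,y)$, the boxes $B_x$ and $B_y$ will be disjoint. Also, the
component of $I_x$ in $G\cap B_x$ will be the same as in the corresponding
half-plane, and likewise for $J_y$. Let $Y$ be a family of at most two vertices.
We claim that
\begin{equation}\label{eq:upper}
 \rho^{-2}\phi_G\big[I_x\Lra J_y\text{ and their cluster meets }B_z
 \text{ for all }z\in Y\big]\les g(x,y,Y).
\end{equation}
Indeed, this event implies that $I_x$ is open, that $J_y$ is open, and that
$E_\ell(x,y,Y)$ occurs. Apply Lemma~\ref{lem:mix} around $x$ and around $y$ with
$R=\ell/2$, then~\eqref{eq:mon} and Lemma~\ref{lem:glue}.

\begin{proof}[Proof of Proposition~\ref{prop:strip}(ii)]
The first bound is~\eqref{eq:upper} with $Y$ empty. For the second, let
$n,r\ge50$ and let $\|\cdot\|$ be either norm. We will use that
$\beta\sqrt{r^2+k^2}\ge r+(\Theta+1)|k|$.

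A path from $B_0$ to $B_{(n+r,j)}$ meets some $B_{(n,j-k)}$. So by~\eqref{eq:3pt},
\[
 g_{n+r}(j)\les\sum_k\e^{-r-(\Theta+1)|k|}\big(g_n(j-k)+g_{n+r}(j)\big).
\]
Taking norms shows that $\|g_{n+r}\|\le\|g_n\|$ once $r$ exceeds a constant.

Let $\sfS=\sfS_{-r,n+r}$, $y=(n,j)$ and $f(j)=\phi_\sfS[B_0\lra B_y]$. If the
clusters meeting $B_0$ avoid all boxes $B_{(-r,k)}$ and $B_{(n+r,j+k)}$, then
every edge touching them lies in $\sfS$. By Lemmas~\ref{lem:avoid}
and~\ref{lem:glue}, followed by~\eqref{eq:3pt},
\begin{align*}
 g_n(j)-f(j)&\les\sum_k\Big(g\big(0,y,(-r,k)\big)+g\big(0,y,(n+r,j+k)\big)\Big)\\
 &\les\sum_k\e^{-r-(\Theta+1)|k|}\big(g_n(j)+g_{n+r}(j+k)\big).
\end{align*}
Hence $\|g_n\|\le\|f\|+C\e^{-r}\|g_n\|$. Fix $r$ to be a large constant, so that
$\|g_n\|\le2\|f\|$.

Let $F$ be the event that $I=I_{(-r,0)}$ is open and is connected to an open
circuit around $B_0$ in $\La_{2\ell}$. We claim that $\phi_\sfS[F]\ges\rho$. The
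arc $I$ is open with probability at least $\rho$; condition on this. Add to $\sfS$
the box $\La_{20L}(m)$, where $m$ is a vertex in the middle of $I$. The new edges
touch $\sfS$ only along $I$, so the conditional law in $\sfS$ is unchanged. In the
larger graph, a chain of circuits can start around $m$, move in the direction
$\vec u$, and surround $B_0$. It has bounded length, so by FKG its conditional
probability is $\ges1$. It meets $I$, and after its last visit to $I$ it stays in
$\sfS$. This proves the claim.

Let $F'$ be the corresponding event for $J_{(n+r,j)}$ and $B_y$. Together, $F$,
$F'$ and $B_0\lra B_y$ imply $I\Lra J_{(n+r,j)}$. By FKG, $f(j)\les Z_{n+2r}(j)$.
Therefore $\|g_{n+2r}\|\le\|g_n\|\les\|Z_{n+2r}\|$, and we may take $n_*=2r+50$.
\end{proof}

\subsection{Doubling the width}

We twice use the following remark. If $f,f'\ge0$ and
$\|f-f'\|_1\le\gamma\|f'\|_1$, then the probability laws proportional to
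$f(j)\e^{\theta j}$ and $f'(j)\e^{\theta j}$ are within $2\gamma$ in total
variation.

\begin{proof}[Proof of Proposition~\ref{prop:strip}(iii)]
Let $\sfS=\sfS_{-n,n}$. For $a\in\Z$, let $D_a$ be formed by the faces of $\sfS$
except those whose centres satisfy $|s|\le\frac14$ and $|t-a|>r$. Thus $D_a$
consists of the strips $\sfS_{-n,0}$ and $\sfS_{0,n}$, joined by a window around
height $a$. Write $D=D_0$, $x=(-n,0)$, $y_j=(n,j)$ and $z_k=(0,k)$. Let $(U,V)$ be
a random pair with
\[
 \PP[U=i,\,V=j]\ \propto\ Z_D\big((-n,-i),y_j\big)\,\e^{\theta(i+j)}.
\]
Step 1 will show that the total mass is finite. Since $D$ is invariant under
rotation by $\pi$, the variables $U$ and $V$ have the same law.

\medskip\noindent
\textbf{Step 1: $U+V$ is close to $H_{2n}$.}
By translation, $\PP[U+V=j]\propto\sum_aZ_{D_a}(x,y_j)\e^{\theta j}$. On the event
$I_x\Lra J_{y_j}$ in $\sfS$, let $\mathsf K$ be the set of $k$ such that the
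cluster of $I_x$ meets $B_{z_k}$. Let $d=\max\mathsf K-\min\mathsf K$.

If $|k-a|<r$ for all $k\in\mathsf K$, the cluster touches no edge of $\sfS$
outside $D_a$. This happens for at least $2r-1-d$ values of $a$. Conversely, if
the connection takes place within $D_a$, then $|k-a|\le r$ for some
$k\in\mathsf K$. This happens for at most $2r+1+d$ values of $a$. Use
Lemma~\ref{lem:avoid} for the lower bound and~\eqref{eq:mon} for the upper bound,
and then~\eqref{eq:upper}:
\[
 \Big|\sum_aZ_{D_a}(x,y_j)-2rZ_{2n}(j)\Big|
 \le\rho^{-2}\phi_\sfS\big[(1+d)\mathbf 1_{I_x\Lra J_{y_j}}\big]
 \les\sum_{k,k'}(1+|k-k'|)\,g(x,y_j,z_k,z_{k'}).
\]
By~\eqref{eq:width} and (ii), the right side has norm $\les\|Z_{2n}\|_1$. So $U+V$
and $H_{2n}$ are within $C/r$ in total variation.

\medskip\noindent
\textbf{Step 2: sources beside the window.}
Let $z^\pm=(0,\pm2r)$. The arcs $I_{z^\pm}$ lie on the boundary of $D$, above and
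below the window. Define $V^\pm$ by
$\PP[V^\pm=j]\propto Z_D(z^\pm,y_j)\e^{\theta j}$. If the cluster of $I_{z^\pm}$
touches an edge of $D$ outside $\sfS_{0,n}$, it meets a box $B_{z_k}$ with
$|k|\le r$. By~\eqref{eq:mon}, Lemma~\ref{lem:avoid}, \eqref{eq:upper}
and~\eqref{eq:3pt},
\[
 0\le Z_D(z^\pm,y_j)-Z_n(j\mp2r)
 \les\sum_{|k|\le r}\e^{-\beta|k\mp2r|}\big(g_n(j\mp2r)+g_n(j-k)\big).
\]
By (ii), the right side has norm $\les\e^{-r}\|Z_n(\cdot\mp2r)\|_1$. So $V^\pm$ and
$H_n\pm2r$ are within $C\e^{-r}$ in total variation.

\medskip\noindent
\textbf{Step 3: stochastic comparison.}
For any $i$ and any $j<j'$, the arcs $I_{(-n,-i)}$, $I_{z^+}$, $J_{y_{j'}}$ and
$J_{y_j}$ lie in this cyclic order on the boundary of $D$. By Lemma~\ref{lem:TP},
the ratio
\[
 Z_D(z^+,y_j)\big/Z_D\big((-n,-i),y_j\big)
\]
is non-decreasing in $j$. Hence, given any value of $U$, the variable $V$ is
stochastically dominated by $V^+$. In particular $V$, and therefore $U$, is
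dominated by $V^+$. It follows that $U+V$ is dominated by the sum of two
independent copies of $V^+$. In the same way, it dominates the sum of two
independent copies of $V^-$. With Steps 1 and 2, this proves (iii).
\end{proof}

\section{The local estimate and the Wulff shape}\label{sec:local}

Let $n\ge n_*$. Write $v_n=v_n(\theta)$ for the variance of $H_n$, write $m_n$ for
a mode, and set
\[
 b_n=b_n(\theta)=1/\PP[H_n=m_n]=\|Z_n\|_1/\|Z_n\|_\infty .
\]
By Proposition~\ref{prop:strip}(i) the law of $H_n$ is log-concave, hence
unimodal. With $k=\lceil3b_n\rceil\le4b_n$, unimodality gives
$\PP[H_n=m_n\pm k]\le1/k\le1/(3b_n)$. Log-concavity then gives
\begin{equation}\label{eq:tail}
 \PP[H_n=j]\le3\,b_n^{-1}\,\e^{-|j-m_n|/(4b_n)}\qquad\text{for all }j .
\end{equation}
Together with Chebyshev's inequality, this shows that $b_n^2\asymp1+v_n$. Also, by
Propositions~\ref{prop:line} and~\ref{prop:strip}(ii),
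\begin{equation}\label{eq:mass}
 \log\|Z_n\|_1=n\psi(\theta)+O(1).
\end{equation}
Our aim is to show that $b_n\asymp\sqrt n$.

\subsection{Growth of the variance}

\begin{Prop}\label{prop:var}
The function $\psi$ is $C^2$ on $[-\Theta,\Theta]$, and
$b_n(\theta)^2\asymp1+n\psi''(\theta)$ for $n\ge n_*$.
\end{Prop}

\begin{proof}
Write $b=b_n$, and set
\[
 \zeta=(H_n+H_n'-2m_n)/b,\qquad \zeta'=(H_{2n}-2m_n)/b .
\]
By~\eqref{eq:tail}, $\PP[|\zeta|>t]\les\e^{-ct}$.
Proposition~\ref{prop:strip}(iii), with $r$ a large constant, gives
$\PP[|\zeta'|\le C]\ge3/4$. This forces $b_{2n}\les b$. By~\eqref{eq:tail} for
$H_{2n}$, it also forces $|m_{2n}-2m_n|\les b$. Hence
$\PP[|\zeta'|>t]\les\e^{-ct}$ as well.

Now take $r=50\lceil\sqrt b\,\rceil$. The distribution functions $F$ and $F'$ of
$\zeta$ and $\zeta'$ satisfy
\[
 F(t-\gamma)-\gamma\le F'(t)\le F(t+\gamma)+\gamma,\qquad\gamma=Cb^{-1/2}.
\]
So $\int_{-A}^A|F-F'|\le2\gamma(1+A)$. Take $A$ to be a large constant times
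$\log(1+b)$, and use the exponential tails outside $[-A,A]$. We find that the
first two moments of $\zeta$ and $\zeta'$ differ by $O(b^{-1/4})$. Multiplying by
$b^2$,
\begin{equation}\label{eq:double}
 |v_{2n}-2v_n|\les(1+v_n)^{7/8}.
\end{equation}

In particular $1+v_{2n}\le2.1\,(1+v_n)+C$, so $1+v_{2^kn}\les2.1^k(1+v_n)$. Insert
this in~\eqref{eq:double} at scale $2^kn$:
\[
 \big|2^{-k-1}v_{2^{k+1}n}-2^{-k}v_{2^kn}\big|
 \les\big(2.1^{7/8}/2\big)^k(1+v_n)^{7/8}.
\]
As $2.1^{7/8}<2$, the sequence $2^{-k}v_{2^kn}$ converges uniformly in $\theta$,
and its limit is within $C(1+v_n)^{7/8}$ of $v_n$. But $2^{-k}v_{2^kn}$ is the
second derivative in $\theta$ of $2^{-k}\log\|Z_{2^kn}\|_1$, which tends uniformly
to $n\psi$ by~\eqref{eq:mass}. Therefore $\psi$ is $C^2$, and
\[
 |v_n-n\psi''|\les(1+v_n)^{7/8}.
\]
This implies $1+v_n\asymp1+n\psi''$.
\end{proof}

\subsection{Curvature of the Wulff shape}

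Let $w(\theta)$ be the vector with $\langle w(\theta),\vec u\rangle=-\psi(\theta)$
and $\langle w(\theta),\vec u^\perp\rangle=\theta$.

\begin{Lemma}\label{lem:chart}
For every admissible $\vec u$, the curve $(w(\theta))_{|\theta|\le\Theta}$ is an
arc of $\partial\calW$. Every point of $\partial\calW$ equals $w(\theta_0)$ for
some admissible $\vec u$ and some $|\theta_0|\le\Theta/2$.
\end{Lemma}

\begin{proof}
For $s>0$, the definition of $\psi$ gives $-s\psi(\theta)+\theta t\le\tau(s,t)$,
with equality for some $t$. For $s\le0$ the inequality follows from $\psi<0$
and~\eqref{eq:taucoarse}. So $w(\theta)\in\partial\calW$.

Given $w\in\partial\calW$, take $\vec u=\lfloor\ell w/(6|w|)\rfloor$. It is
admissible, and $\langle w,\vec u\rangle>0$. By~\eqref{eq:tau}, the number
$\theta_0=\langle w,\vec u^\perp\rangle$ satisfies
$|\theta_0|\le|w|\le C_0=\Theta/2$. By~\eqref{eq:taucoarse}, the line
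$\langle\,\cdot\,,\vec u^\perp\rangle=\theta_0$ meets $\vec u^\perp\R$ in the
interior of $\calW$. It therefore contains exactly one point of $\partial\calW$
with $\langle\,\cdot\,,\vec u\rangle>0$. Hence $w=w(\theta_0)$.
\end{proof}

\begin{Prop}\label{prop:curv}
We have $\psi''\asymp1$ on $[-\Theta,\Theta]$. Consequently $b_n\asymp\sqrt n$ for
$n\ge n_*$.
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:curv} and Theorem~\ref{thm:curv}]
We have $Z_{n_*}(j)\e^{\theta j}\les\e^{-2|j|}$ and $\|Z_{n_*}\|_1\ges1$. So
$v_{n_*}\les1$, and $\psi''\les1$ by Proposition~\ref{prop:var}.

Next we compare the values of $\psi''$ at nearby points. Let
$\gamma>\psi''(\theta)$ and $n=n_*+\lceil1/\gamma\rceil$. By
Proposition~\ref{prop:var}, $b_n(\theta)\le K$ for a constant $K$. If
$|\theta'|\le\Theta$ and $|\theta'-\theta|\le1/(8K)$, then~\eqref{eq:tail} gives
\[
 b_n(\theta')\le\sum_j\frac{Z_n(j)\,\e^{\theta'j}}{Z_n(m_n)\,\e^{\theta'm_n}}
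 \le3\sum_j\e^{-|j-m_n|/(8K)}\les1 ,
\]
where $m_n$ is the mode at $\theta$. By Proposition~\ref{prop:var} again,
$\psi''(\theta')\les1/n\le\gamma$. Letting $\gamma\downarrow\psi''(\theta)$ shows
that $\psi''(\theta')\les\psi''(\theta)$. After a bounded number of such steps,
\begin{equation}\label{eq:harnack}
 \max_{[-\Theta,\Theta]}\psi''\les\min_{[-\Theta,\Theta]}\psi'' .
\end{equation}

The curve $\ell w(\theta)$ is the graph of $-\psi$, rotated and dilated by
$\ell/|\vec u|\in[4,8]$. Since $|\psi'|\les1$, its curvature is comparable to
$\psi''(\theta)$. By Lemma~\ref{lem:chart} and~\eqref{eq:harnack}, the curve
$\partial(\ell\calW)$ is $C^2$, and its curvature varies by at most a bounded
factor on every arc of length $1$. By~\eqref{eq:tau} its total length is
$\asymp1$. So the curvature varies by at most a bounded factor along the whole
curve. As it integrates to $2\pi$, it is $\asymp1$ everywhere. This proves
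Theorem~\ref{thm:curv}, since $\ell\asymp\xi_p$. It also gives $\psi''\asymp1$ for
every admissible $\vec u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $x\in\Z^2$. We first prove that
\begin{equation}\label{eq:boxOZ}
 g(0,x)\asymp(1+|x|/L)^{-1/2}\,\e^{-\tau(x)} ,
\end{equation}
and then pass from boxes to points.

\medskip\noindent
\textbf{Box to box.}
When $|x|/L$ is bounded, both sides of~\eqref{eq:boxOZ} are $\asymp1$ by
Lemma~\ref{lem:glue}. So assume that $|x|/L$ is large. Choose $w\in\partial\calW$
with $\langle w,x\rangle=\tau(x)$. By Lemma~\ref{lem:chart}, $w=w(\theta_0)$ for
some admissible $\vec u$ and $|\theta_0|\le\Theta/2$. Write $x=(s,t)$, and let $n$
and $j$ be the integer parts of $s$ and $t$. We have
$\tau(x)=-s\psi(\theta_0)+\theta_0t$ and $|\theta_0t|\le\tau(x)/2$. Therefore
$n\asymp\tau(x)\asymp|x|/L$. By Lemma~\ref{lem:glue} with $R=2\ell$, we also have
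$g(0,x)\asymp g_n(j)$.

On $[-\Theta,\Theta]$, the function
\[
 f(\theta)=s\psi(\theta)-\theta t=-\langle w(\theta),x\rangle
\]
attains its minimum $-\tau(x)$ at $\theta_0$. Since $f''\asymp n$, it follows that
$f(\pm\Theta)\ge f(\theta_0)+cn$. Now define, for all $\theta\in\R$,
\[
 \Psi(\theta)=\sup_i\big(\log Z_n(i)+\theta(i-j)\big).
\]
This function is convex and at least $\log Z_n(j)$. By log-concavity, $j$
maximises $Z_n(i)\e^{\theta_*i}$ for some $\theta_*\in\R$. So $\Psi$ attains its
minimum $\log Z_n(j)$ at $\theta_*$. For $|\theta|\le\Theta$,
Proposition~\ref{prop:curv} and~\eqref{eq:mass} give
\[
 \Psi(\theta)=\log\big(\|Z_n\|_1/b_n\big)-\theta j
 =f(\theta)-\tfrac12\log n+O(1).
\]
As $n$ is large, $\Psi(\pm\Theta)>\Psi(\theta_0)$, and so $|\theta_*|<\Theta$ by
convexity. Minimising over $[-\Theta,\Theta]$ yields
\[
 Z_n(j)\asymp n^{-1/2}\,\e^{-\tau(x)} .
\]
Finally, apply Proposition~\ref{prop:strip}(ii) with the tilt $\theta_*$:
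\[
 Z_n(j)\les g_n(j)\le\e^{-\theta_*j}\|g_n\|_\infty
 \les\e^{-\theta_*j}\|Z_n\|_\infty=Z_n(j).
\]
This proves~\eqref{eq:boxOZ}.

\medskip\noindent
\textbf{Point to point.}
Now let $n\ge\xi_p(\vec v)$ be as in the theorem, and let
$x=\lfloor n\vec v\rfloor$. We claim that
\begin{equation}\label{eq:points}
 \phi[0\lra x]\asymp\pi_1(L)^2\,g(0,x).
\end{equation}
For the upper bound, let $R$ be the integer part of $\min(L,|x|/10)$. If $R=0$,
then $L$ is bounded and there is nothing to prove. Otherwise $R\asymp L$. The
event $0\lra x$ implies $0\lra\partial\La_R$, $x\lra\partial\La_R(x)$ and
$B_0\lra B_x$. Apply Lemma~\ref{lem:mix} twice, then Theorem~\ref{thm:input}(d).

For the lower bound, take the events $N_0$ and $N_x$ from the proof of
Lemma~\ref{lem:glue} with $R=\ell$, and require their paths to start at the
vertices $0$ and $x$ themselves. Each still has probability $\ges\pi_1(L)$. Indeed,
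an arm of length $L$ has probability $\asymp\pi_1(L)$, and a chain of circuits at
scale $\lfloor L/2\rfloor$ extends it at bounded cost (use finite energy if $L=1$).
As in that proof, these two events and $B_0\lra B_x$ together imply $0\lra x$. FKG
gives~\eqref{eq:points}.

To conclude, combine~\eqref{eq:boxOZ} and~\eqref{eq:points}. By~\eqref{eq:tau} and
Theorem~\ref{thm:input}(d), we have $\tau(x)=n/\xi_p(\vec v)+O(1)$,
$1+|x|/L\asymp n/\xi_p(\vec v)$ and $\pi_1(L)\asymp\pi_1(\xi_p(\vec v))$.
\hfill$\square$

\end{document}
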